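\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\G}{\Gamma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}

\title{Low-space strategies are mirror strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the game of Cram, Alice and Bob take turns placing non-overlapping dominoes on a board. If the board has the right symmetry, one player wins by copying the other, and needs almost no memory to do so. Garg and Schneider, who began the study of memory in such games, asked what can be said about Cram and about more general games. Is copying the only way to play without remembering the board?

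We show that it is, up to a small number of moves. Take any placement game with $N$ moves in which each move blocks boundedly many others, subject to a local non-degeneracy condition. If either player has a deterministic $m$-bit strategy that merely avoids illegal moves, then the game has a mirror strategy on all but $O(m^8\log^5N)$ of its moves. This gives a dichotomy for Cram on a fixed polyomino scaled by an even factor $n$. If the polyomino has a center of symmetry, the winner needs $O(\log n)$ bits. Otherwise both players need $n^{\Omega(1)}$ bits.

We also determine the space complexity of placement games made of bounded components: the winner needs $O(\log N)$ bits, and the loser needs $\Omega(N)$ bits just to play legally. The linear lower bound for the mirror game is the case of one-vertex components.
\end{abstract}

\section{Introduction}

\subsection{Placement games and mirror strategies}

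Alice and Bob play the game of Cram~\cite{WW}. They take turns placing dominoes on a board of unit cells, without overlaps, and the first player who cannot move loses. They play blindfolded: each hears the other's moves, but has to remember whatever they need to know about the board.

On a $2n\times2n$ board the second player has nothing to remember, since it suffices to answer each domino with its image under a half-turn of the board. Now remove one $n\times n$ quadrant. Can either player still get by with little memory?

Questions of this kind were raised by Garg and Schneider~\cite{GS}. In their \emph{mirror game} the players name elements of $\{1,\dots,N\}$ and must never repeat one. For even $N$ the second player can pair up the numbers, and they proved that a deterministic first player needs $\Omega(N)$ bits. They asked whether such phenomena belong to a theory covering a general class of games, and proposed Cram as a test case. Later work has concentrated on randomized strategies in the original game~\cite{Feige,MeN,MaN}. We know of no earlier memory lower bound for Cram.

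Both games are \emph{placement games}. The possible moves are the vertices of a graph $\G$, and playing a move blocks that move and its neighbors. (The game on a general graph is also called Node Kayles~\cite{Sch}.) A \emph{mirror} is a pairing of the moves such that answering every move with its partner is always legal. A mirror gives a strategy that uses no memory between rounds. Our main result is a converse.

\begin{theorem}[Restatement of Theorem~\ref{thm:main}]\label{thm:intro}
Consider a placement game with $N$ moves and bounded degree, in which $\rho$ moves are redundant. If either player has an $m$-bit strategy that never makes an illegal move, then one can delete $O(m^8\log^5N+\rho)$ moves so that the remaining game has a mirror.
\end{theorem}

Redundancy is a local degeneracy, defined in Section~\ref{sec:def}. In Cram it occurs only at corners of the board. Some exceptional moves must be allowed, because $m$ bits suffice to play perfectly on any component with $m$ moves. The theorem does not assume that the strategy wins, so it applies to games whose winner is unknown.

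\subsection{Guards and sunflowers}

Call the player with limited memory Alice. Her replies need not resemble a pairing. She can delay them, shuffle them, draw on a stock of moves she knows to be legal, or change her rule as the game goes on. We therefore extract the pairing from what she cannot do.

Suppose that many histories lead to the same memory state, and that the moves $x$ and $y$ occur in a sunflower-like family of them. Then Alice cannot play near $x$ or $y$ until Bob has done so, since for all she knows they have already been played. We call such a pair a \emph{guard}. She makes only one move for each of Bob's, and a counting argument turns this into a guard with at most two moves for nearly every $x$.

If many guards had no second move, or shared it with another guard, Bob would have a supply of free moves and could exhaust the moves that Alice knows to be legal. Finally, later guards must respect earlier ones. We build three successive systems of guards, and show that the first and third agree and form a mirror.

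The exhaustion step (Lemma~\ref{lem:free}) adapts the subset-avoidance argument of Chakrabarti, Ghosh and Stoeckl~\cite{CGS}, iterated as in Stoeckl's deterministic lower bound for finding a missing item~\cite{St}. Our separation of frequent from rare moves is in the spirit of the sunflower lemma~\cite{ER}.

\subsection{Cram}

For a polyomino $Q$, let $nQ$ be the board obtained by replacing each cell of $Q$ with an $n\times n$ square. We show that a mirror on almost all dominoes of $nQ$ must come from a half-turn of the plane.

For even $n$, it follows that Cram on $nQ$ has a low-space winning strategy exactly when $Q$ has a center of symmetry (Theorem~\ref{thm:cram}). In particular, both players need $n^{1/8-o(1)}$ bits on the L-shaped board above. We do not expect this exponent to be tight. Our method also leaves open the rectangles with two odd sides, where the half-turn fails only at the center.

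\subsection{Sums of small games}

Theorem~\ref{thm:intro} says nothing about the original mirror game, where a mirror exists but belongs to the other player. When the game splits into components of bounded size we can capture this second obstruction exactly. The winner needs $O(\log N)$ bits, and the loser needs $\Omega(N)$ bits to play legally (Theorem~\ref{thm:sums}). This proof follows the outline of~\cite{GS}, with nim-values in place of parities.

Garg and Schneider also asked whether a low-space strategy can be defeated by a low-space opponent. The attack behind Theorem~\ref{thm:intro} lasts only $O(m\log N)$ rounds, so it can be stored in $O(m\log^2N)$ bits. Corollary~\ref{cor:low} gives a positive answer for the mirror game itself.

\section{Definitions and Preliminaries}\label{sec:def}

\paragraph*{Notation} Logarithms are in base 2. For a vertex $x$ of a graph $\G$, we write $\G[x]$ for the set consisting of $x$ and its neighbors, and we put $\G[S]=\bigcup_{x\in S}\G[x]$.

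\subsection{Placement games}

A placement game is given by a graph $\G$ on a set $V$ of $N\ge2$ moves. We write $\Delta$ for an upper bound on $|\G[x]|$. Moves $x$ and $y$ are \emph{compatible} if $y\notin\G[x]$. A move is \emph{legal} if it is compatible with all earlier moves. The players alternate, and a player who has no legal move loses. The mirror game is played on a graph with no edges. In Cram the moves are dominoes, adjacent when they overlap, and $\Delta=7$.

The player with limited memory is always called Alice, whether she moves first or second. A \emph{round} is a move of Bob followed by her reply. A \emph{strategy with memory $m$}, where $m\ge1$, has at most $2^m$ states and an initial state. For each round it has a function that takes the current state and Bob's move to a reply and a new state. If Alice moves first, it also specifies her opening move. These functions are arbitrary, so our lower bounds hold in the weakly computable model of~\cite{GS}. In upper bounds we count the $O(\log N)$ bits needed to hold a move.

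A strategy is \emph{legal for $w$ rounds} if, against any legal play by Bob, each of Alice's first $w$ replies is legal whenever a legal move exists. It is \emph{legal} if this holds for all $w$. A winning strategy is legal.

\subsection{Mirrors}

\begin{definition}
A \emph{mirror} on a set $X\subseteq V$ is an involution $\varphi:X\to X$ such that, for all $x,z\in X$:
\begin{enumerate}
\item $\varphi(x)$ is compatible with $x$;
\item if $z$ is compatible with both $x$ and $\varphi(x)$, then so is $\varphi(z)$.
\end{enumerate}
\end{definition}

In the game restricted to $X$, the second player then wins by answering each $z$ with $\varphi(z)$.

\begin{definition}
A move $v$ is \emph{redundant} if $\G[v]\subseteq\G[a]\cup\G[b]$ for some $a\ne v$ and some $b$ compatible with $v$.
\end{definition}

A graph with no edges has no redundant moves, and neither does a graph of girth at least 5 and minimum degree at least 3. For Cram we have the following.

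\begin{lemma}\label{lem:redundant}
A domino whose cells each have at least three neighbors on the board is not redundant.
\end{lemma}
\begin{proof}
Suppose that every domino meeting $v$ meets $a\cup b$, where $b$ is disjoint from $v$. If a cell $c$ of $v$ were outside $a\cup b$, then all neighbors of $c$ would lie in $a\cup b$. This is impossible, as a domino contains at most one neighbor of $c$. Hence $v\subseteq a\cup b$, and so $v=a$.
\end{proof}

\subsection{Nim-values}

We use the Sprague--Grundy theorem in the following form (see~\cite{WW}). Every graph has a \emph{nim-value}, a nonnegative integer no larger than its number of vertices. The value is zero exactly when the second player wins. The value of a disjoint union is the bitwise exclusive or of the values of its parts.

\section{Low space requires a mirror}

In this section we prove the main theorem. Implied constants depend only on $\Delta$.

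\begin{theorem}\label{thm:main}
For every $\Delta$ there is a constant $C$ with the following property. Let $\G$ be a placement game with $N$ moves, of which $\rho$ are redundant. Suppose that Alice, moving first or second, has a strategy with memory $m$ that is legal for $Cm\log N$ rounds. Then there is a mirror on a set containing all but $C(m^8\log^5N+\rho)$ of the moves.
\end{theorem}

Fix such a strategy. Put
\[
\delta=2^{-1001},\qquad w_0=m(3\lceil\log N\rceil+4\Delta),\qquad w=C_0m\lceil\log N\rceil,
\]
where the integer $C_0$ depends only on $\Delta$ and will be chosen later. We take $C$ large enough that the strategy is legal for $w$ rounds. We may assume $N>\Delta(2w+1)$, since otherwise the empty set satisfies the conclusion. A legal move is then available throughout the first $w$ rounds.

\subsection{Safe configurations}

\begin{definition}
A \emph{configuration} is a triple $(t,s,O)$, where $t\le w$ is a number of completed rounds, $s$ is a state, and $O\subseteq V$.

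A \emph{continuation} of it is a sequence of rounds $t+1,t+2,\dots$ ending by round $w$. In it Alice follows her strategy starting from $s$, and each move of Bob lies in $O$ and is compatible with all earlier moves of the sequence.

The configuration is \emph{safe} if, in every continuation, each move of Alice also lies in $O$ and is compatible with all earlier moves of the sequence.
\end{definition}

We identify a continuation with its set of moves when convenient. The initial configuration is safe, with $O$ the set of moves that are legal before Bob's first move.

We will repeatedly use the following \emph{concatenation rule}. Let $S$ be a continuation of $(t,s,O)$ ending in round $t'$ and state $s'$. Let $P$ be a continuation of $(t',s',O')$, where $O'\subseteq O$, in which Bob avoids $\G[S]$. Then $S$ followed by $P$ is a continuation of $(t,s,O)$.

\begin{lemma}\label{lem:merge}
Let $(t,s,O)$ be safe, and let $\cG$ be a nonempty family of continuations of $m$ rounds that all end in state $s'$. Then $(t+m,s',O\setminus\bigcup_{S\in\cG}\G[S])$ is safe.
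\end{lemma}
\begin{proof}
A continuation of the new configuration can be appended to each $S\in\cG$. So Alice's moves in it lie in $O\setminus\G[S]$ for every $S$, and are compatible with its earlier moves.
\end{proof}

The next lemma says that Bob cannot have many moves that only he can use.

\begin{lemma}\label{lem:free}
Let $(t,s,R\cup A)$ be safe, where $R\cap A=\emptyset$ and $t\le w-w_0$. Suppose that each move of $A$ is compatible with every other move of $R\cup A$, and that in every continuation all of Alice's moves lie in $R$. Then $|A|<4m\Delta$.
\end{lemma}
\begin{proof}
Suppose first that $|R|\ge4m\Delta$, and let Bob play $m$ rounds inside $R$. At most $2m\Delta$ moves become blocked, so there are at least $(|R|/2)^m$ such continuations. At least $(|R|/4)^m$ of them end in the same state, and Bob's moves in these must range over at least $|R|/4$ elements of $R$.

Apply Lemma~\ref{lem:merge} to this family. It removes at least a quarter of $R$ and none of $A$. By concatenation, Alice still plays only in $R$.

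After at most $3\lceil\log N\rceil$ such steps we have $|R|<4m\Delta$. If $|A|\ge4m\Delta$, Bob now plays $4m\Delta$ moves of $A$. Alice must answer with as many distinct moves of $R$, which is impossible.
\end{proof}

\subsection{Guards}

\begin{definition}
A \emph{guard} of a configuration is a set $B=\{x\}$, or a set $B=\{x,y\}$ of two compatible moves, with the following property: in every continuation in which Bob avoids $\G[B]$, Alice also avoids $\G[B]$. We designate $x$ as its \emph{owner} and $y$ as its \emph{partner}, and call $\G[B]$ its \emph{region}.
\end{definition}

In a family of guards with distinct owners, call a guard \emph{bad} if it has no partner, or if it shares its partner with a guard whose owner is compatible with its own.

\begin{lemma}\label{lem:bad}
Let $(t,s,O)$ be safe, with $t\le w-w_0$. In any family of guards with distinct owners in $O$, fewer than $28m\Delta^2$ guards are bad.
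\end{lemma}
\begin{proof}
Let $B(x)$ be a bad guard with owner $x$. Put $P(x)=\emptyset$ if it has no partner. Otherwise let $P(x)$ be a guard with the same partner and an owner compatible with $x$. In both cases
\[
x\notin\G[P(x)],\qquad\G[B(x)]\subseteq\G[x]\cup\G[P(x)].
\]
Draw an arc from $x$ to every other owner of a bad guard that lies in $\G[x]\cup\G[P(x)]$. Out-degrees are at most $3\Delta$. If there are $28m\Delta^2$ bad guards, Tur\'an's theorem therefore gives a set $A$ of $4m\Delta$ owners with no arcs between them. Let
\[
R=O\setminus\bigcup_{x\in A}\bigl(\G[x]\cup\G[P(x)]\bigr).
\]

Consider a continuation in which Bob plays only in $R\cup A$, and fix $x\in A$. Bob avoids $\G[P(x)]$, so Alice does too. Until Bob plays $x$ he avoids $\G[B(x)]$, so Alice avoids $\G[x]$. Once he has played $x$, she avoids $\G[x]$ by safety. Hence all her moves lie in $R$. The configuration $(t,s,R\cup A)$ contradicts Lemma~\ref{lem:free}.
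\end{proof}

We now show how Bob creates guards.

\begin{lemma}\label{lem:create}
There is a number $d=O(m^4w^4)$ with the following property. Let $(t,s,O)$ be safe, with $t+m\le w$, and let $U\subseteq O$ have size at least $d$. Then there are a safe configuration $(t+m,s',O')$, with $O'\subseteq O$ and $|O\setminus O'|\le d$, and a set $X\subseteq U$ with $|X|>\delta|U|$, such that:
\begin{enumerate}
\item Each $x\in X$ owns a guard $B(x)$ of the new configuration.
\item Each guard $B$ of the old configuration whose region misses $O\setminus O'$ is a guard of the new one.
\item For each such $B$, if $B(x)$ has a partner in $\G[B]$, then $x\in\G[B]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put
\[
q=\Delta w,\qquad\eta=\frac1{20q^2},\qquad\eta_0=\frac{\delta\eta^2}{400m^2},\qquad d=\frac{8m^2\Delta}{\delta\eta_0}.
\]
Let Bob play $m$ rounds, choosing his $i$th move $x_i$ uniformly among the moves of $U$ that are compatible with the continuation so far. He always has at least $|U|/2$ choices. Let $s'$ be the most likely final state, and let $S$ be the random continuation conditioned on ending in $s'$. It consists of $2m$ moves. Probabilities below refer to $S$ unless stated otherwise.

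\begin{claim}\label{claim:tail}
For each $i$, let $Y_i\subseteq U$ be a set of size at most $\delta|U|$ determined by $x_1,\dots,x_{i-1}$. The expected number of $i$ with $x_i\in Y_i$ is at most $m/50$.
\end{claim}
\begin{proof}
Before conditioning, the probability that at least $m/100$ indices have $x_i\in Y_i$ is at most $2^m(2\delta)^{m/100}=2^{-9m}$. Conditioning multiplies this by at most $2^m$, leaving it below $1/100$.
\end{proof}

Let $Z$ be the set of moves $y$ with $\Pr[y\in S]\ge\eta_0$. For each $x$ that Bob plays with positive probability, let
\[
H(x)=\{y:\Pr[y\in S\mid\text{Bob plays }x]\ge\eta\}.
\]
Then $x\in H(x)$, $|H(x)|\le2m/\eta$ and $|Z|\le2m/\eta_0\le\delta|U|/2$.

Say that $S$ is \emph{lean at $x$} if Bob plays $x$ and the set $(S\cap H(x))\setminus Z$ consists of $x$ and at most one other move, this other move being Alice's. Let $X$ be the set of $x$ with
\[
\Pr[S\text{ is lean at }x\mid\text{Bob plays }x]\ge1/4.
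\]

\begin{claim}
$|X|>\delta|U|$.
\end{claim}
\begin{proof}
Call $x\in U$ \emph{typical} if Bob plays it with probability at least $m/(100|U|)$. In expectation he plays at most $m/100$ moves that are not typical. For $y\notin Z$ we have
\[
\sum_x\Pr[\text{Bob plays }x\text{ and }y\in S]=m\Pr[y\in S]<m\eta_0.
\]
So $y$ belongs to $H(x)$ for at most $100|U|\eta_0/\eta$ typical moves $x$.

Call $x$ and $x'$ \emph{related} if $H(x)\cap H(x')\not\subseteq Z$. Each move is related to at most $200m|U|\eta_0/\eta^2=\delta|U|/(2m)$ typical moves. Let $Y_i$ consist of $Z\cap U$ and the typical moves related to one of $x_1,\dots,x_{i-1}$. Then $|Y_i|\le\delta|U|$.

Call $i$ \emph{fresh} if $x_i$ is typical and $x_i\notin Y_i$, and let $\ell$ be the number of fresh indices. Claim~\ref{claim:tail} gives $\mathbb E[\ell]\ge0.97m$. For fresh $i$, the sets $(S\cap H(x_i))\setminus Z$ are pairwise disjoint, and the $i$th contains $x_i$. At most $m/2$ of them contain two moves of Alice. At most $m-\ell$ contain a second move of Bob. So $S$ is lean at no fewer than $2\ell-3m/2$ moves, which is at least $0.44m$ in expectation.

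Moves outside $X$ contribute at most $m/4$ to the expected number of lean moves. Hence Bob plays at least $0.19m$ moves of $X$ in expectation. By Claim~\ref{claim:tail} with $Y_i=X$, this forces $|X|>\delta|U|$.
\end{proof}

\begin{claim}\label{claim:avoid}
For each $x\in X$ there is a set $B(x)=\{x\}$ or $B(x)=\{x,y\}$ with the following property. For every set $W$ of at most $q$ moves disjoint from $Z\cup B(x)$, some possible outcome $S$ is disjoint from $W$, has Bob playing $x$, and has Alice playing $y$ if $B(x)=\{x,y\}$.
\end{claim}
\begin{proof}
Condition on Bob playing $x$. The probability that $S$ meets $W\setminus H(x)$ is at most $q\eta=1/(20q)$. If $S$ is lean at $x$, it can meet $W\cap H(x)$ only in the one other move allowed by the definition of lean.

Suppose that, for some $y$, the probability that $S$ is lean at $x$ with other move $y$ is at least $1/(10q)$. Take $B(x)=\{x,y\}$. As $y\notin W$ and $1/(10q)>1/(20q)$, one of these outcomes misses $W$.

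Otherwise take $B(x)=\{x\}$. Lean outcomes have probability at least $1/4$, and those whose other move lies in $W$ have probability at most $1/10$. As $1/4>1/10+1/(20q)$, one of the lean outcomes misses $W$.
\end{proof}

Choose a nonempty family $\cG$ of at most $|Z|+1$ possible outcomes whose union contains $Z$. Put $O'=O\setminus\bigcup_{S\in\cG}\G[S]$. The configuration $(t+m,s',O')$ is safe by Lemma~\ref{lem:merge}, and $|O\setminus O'|\le2m\Delta(|Z|+1)\le d$. Note that $O'$ misses $\G[Z]$ and that $Z\subseteq O\setminus O'$.

For part 1, take a continuation of the new configuration in which the set $F$ of Bob's moves misses $\G[B(x)]$. The set $W=\G[F]$ has size at most $q$ and is disjoint from $Z\cup B(x)$. Claim~\ref{claim:avoid} gives an outcome $S\supseteq B(x)$ with $F\cap\G[S]=\emptyset$. Append the continuation to $S$. By safety, Alice's moves in it avoid $\G[S]$, which contains $\G[B(x)]$.

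For part 2, any $S\in\cG$ is contained in $O\setminus O'$, so Bob avoids $\G[B]$ during $S$. The guard property passes to the new configuration by concatenation.

For part 3, suppose that $B(x)=\{x,y\}$ with $y\in\G[B]$ and $x\notin\G[B]$. Apply Claim~\ref{claim:avoid} to $W=\G[B]\setminus\{y\}$, which has size at most $2\Delta\le q$ and misses $Z\cup B(x)$. We obtain a continuation of the old configuration in which Bob avoids $\G[B]$ but Alice plays $y$. This is impossible because $B$ is a guard.
\end{proof}

\subsection{From guards to a mirror}

\begin{lemma}\label{lem:three}
There are sets $X_1,X_2,X_3\subseteq V$, each missing $O(m^8\log^5N)$ moves, and maps $f_i:X_i\to V$, each at most $\Delta$-to-one, such that $f_i(x)$ is always compatible with $x$. Writing $M_i(x)=\G[x]\cup\G[f_i(x)]$, we have
\begin{equation}\label{eq:order}
f_j(z)\in M_i(x)\ \Longrightarrow\ z\in M_i(x)\qquad\text{for all }i<j,\ x\in X_i,\ z\in X_j.
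\end{equation}
\end{lemma}
\begin{proof}
We maintain a safe configuration $(t,s,O)$ and three families $\cB_1,\cB_2,\cB_3$ of its guards, initially empty. Within each family the owners are distinct moves of $O$, every guard has a partner, and no move is the partner of more than $\Delta$ guards. Consequently each move lies in the regions of at most $2\Delta^2$ guards of each family.

Let $u=2(2\Delta^2d+28m\Delta^2)/\delta$. For $i=1,2,3$ in turn, let $U$ denote the set of moves in $O$ that own no guard of $\cB_i$, and repeat the following step while $|U|\ge u$.
\begin{enumerate}
\item Apply Lemma~\ref{lem:create} to $U$, and pass to the new configuration.
\item Discard from all three families the guards whose regions meet $O\setminus O'$. This removes at most $2\Delta^2d$ guards from each family.
\item Add to $\cB_i$ the new guards whose owners lie in $O'$. Then discard all bad guards of $\cB_i$.
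\end{enumerate}
If more than $\Delta$ guards share a partner, then all of them are bad. So the step preserves the properties above. By Lemma~\ref{lem:bad}, it replaces $|U|$ by at most
\[
(1-\delta)|U|+2\Delta^2d+28m\Delta^2\le(1-\delta/2)|U|.
\]
There are thus at most $J=3\lceil(2/\delta)\ln N\rceil$ steps in total. We choose $C_0$ so that $Jm+w_0\le w$, which justifies every use of Lemmas~\ref{lem:bad} and~\ref{lem:create}.

At the end, let $X_i$ be the set of owners in $\cB_i$, and let $f_i$ send owners to partners. A move outside $X_i$ lies outside the final $O$, or was left in $U$ when $\cB_i$ was completed, or lost its guard afterwards. There are at most $(\Delta+Jd)+u+2J\Delta^2d=O(m^8\log^5N)$ such moves.

If $i<j$, the guard of $x\in X_i$ survived the step that created the guard of $z\in X_j$. So~\eqref{eq:order} is part 3 of Lemma~\ref{lem:create}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
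Let $E=m^8\log^5N+\rho$. Let $Y$ be the set of $x\in X_1\cap X_3$ such that $f_3(x)$ is not redundant and $\G[f_3(x)]\subseteq X_2$. Since $f_3$ is at most $\Delta$-to-one, $Y$ misses $O(E)$ moves.

We first show that $f_1=f_3$ on $Y$. Let $x\in Y$ and $z\in\G[f_3(x)]\setminus\G[x]$. Then $f_3(x)\in M_2(z)$, so $x\in M_2(z)$ by~\eqref{eq:order}. As $x\notin\G[z]$, this says that $f_2(z)\in\G[x]\subseteq M_1(x)$. Applying~\eqref{eq:order} again gives $z\in M_1(x)$. We have shown that
\[
\G[f_3(x)]\subseteq\G[f_1(x)]\cup\G[x].
\]
The move $f_3(x)$ is compatible with $x$ and is not redundant, so $f_3(x)=f_1(x)$.

Write $\varphi$ for this common map on $Y$, and put $M(x)=\G[x]\cup\G[\varphi(x)]$. The case $i=1$, $j=3$ of~\eqref{eq:order} becomes
\begin{equation}\label{eq:mirror}
\varphi(z)\in M(x)\ \Longrightarrow\ z\in M(x)\qquad(x,z\in Y).
\end{equation}

It remains to make $\varphi$ an involution. All but $O(E)$ moves $x$ satisfy $x\in Y$, $y:=\varphi(x)\in Y$ and $\G[\varphi(y)]\subseteq Y$. Fix such an $x$, and let $z\in\G[\varphi(y)]\setminus\G[y]$. Then $\varphi(y)\in M(z)$, so $y\in M(z)$ by~\eqref{eq:mirror}. As $y\notin\G[z]$, we get $\varphi(z)\in\G[y]\subseteq M(x)$, and hence $z\in M(x)$. Thus
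\[
\G[\varphi(y)]\subseteq\G[x]\cup\G[y].
\]
The move $\varphi(y)$ is compatible with $y$ and is not redundant, so $\varphi(y)=x$.

The set $X=\{x\in Y:\varphi(x)\in Y,\ \varphi(\varphi(x))=x\}$ therefore misses $O(E)$ moves, and $\varphi$ is an involution of $X$. By~\eqref{eq:mirror} it is a mirror.
\end{proof}

\section{Cram}

A polyomino is a finite edge-connected set of cells. It has a \emph{center of symmetry} if some half-turn of the plane maps it to itself. In this section implied constants depend on the polyomino $Q$.

\begin{theorem}\label{thm:cram}
Let $Q$ be a polyomino, and let $n$ be even.
\begin{enumerate}
\item If $Q$ has a center of symmetry, then the second player wins Cram on $nQ$ with $O(\log n)$ bits of memory.
\item Otherwise, every legal strategy for either player requires $\Omega(n^{1/8}/\log n)$ bits of memory.
\end{enumerate}
\end{theorem}

We first show that a mirror on dominoes is induced by a map on cells. Let $\varphi$ be a mirror on a set $X$ of dominoes. Call a cell \emph{good} if it lies in four dominoes of $X$.

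\begin{lemma}\label{lem:cells}
There is an involution $g$ of the good cells such that $\varphi(\{c,c'\})=\{g(c),g(c')\}$ whenever $c$ and $c'$ are adjacent good cells.
\end{lemma}
\begin{proof}
Let $c$ be good, with neighbors $c_1,\dots,c_4$. Put $z_i=\{c,c_i\}$ and $y_i=\varphi(z_i)$. The $y_i$ are distinct, and none of them contains $c$. Each $y_j$ meets $z_i\cup y_i$, since otherwise the mirror property would make $\varphi(y_j)=z_j$ disjoint from $z_i$. So if $y_j$ is disjoint from $y_i$, it contains $c_i$.

Suppose that $y_1$ and $y_2$ are disjoint. Then $c_2\in y_1$ and $c_1\in y_2$. A domino contains at most one neighbor of $c$, so $y_1$ and $y_2$ must each meet both $y_3$ and $y_4$. Two disjoint dominoes joined by two different dominoes form a $2\times2$ square. This square contains $c_1$ and $c_2$ but not $c$, which is impossible.

Hence the $y_i$ intersect pairwise. The grid has no triangles, so they are the four dominoes at some cell $g(c)$. This cell is good, and $g(g(c))=c$ because $\varphi$ is an involution. If $c$ and $c'$ are adjacent and good, then $\varphi(\{c,c'\})$ contains the two distinct cells $g(c)$ and $g(c')$.
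\end{proof}

\begin{lemma}\label{lem:far}
If $Q$ has no center of symmetry, then every set of dominoes of $nQ$ that carries a mirror omits $\Omega(n)$ dominoes.
\end{lemma}
\begin{proof}
Suppose that $D$ dominoes are omitted. We may assume that $n$ is large and that $D\le\varepsilon n$ for a small constant $\varepsilon>0$.

A \emph{block} is a $2\times2$ square of good cells. By Lemma~\ref{lem:cells}, $g$ maps a block to a $2\times2$ square, and agrees on it with a unique isometry of the grid. Two blocks that share two cells have the same isometry. Otherwise the isometries would differ by the reflection fixing those two cells, and $g$ would send both blocks to the same square.

Call a row or column \emph{clean} if it contains no cell of an omitted domino. At most $2D$ rows and $2D$ columns are not clean. The board consists of $n\times n$ tiles, one for each cell of $Q$. From each tile remove the outer frame of cells. In what remains, take all $2\times2$ squares that lie in two consecutive clean rows or in two consecutive clean columns. For each two tiles sharing a side, extend one such pair of rows or columns across that side.

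All these squares are blocks. Any two of them are linked by a chain of such blocks in which consecutive members share two cells. Their union $G$ is therefore connected, and $g$ agrees on $G$ with a single isometry $\gamma$. Moreover, $G$ omits only $O(n+D^2)$ cells of the board.

Since $\gamma(G)$ lies in the board, most cells $c$ satisfy both $c\in G$ and $\gamma(c)\in G$. For these cells $\gamma^2(c)=g(g(c))=c$. An isometry other than the identity fixes only $O(n)$ cells, so $\gamma^2$ is the identity. Thus $\gamma$ is the identity, a reflection or a half-turn.

Every domino $x\subseteq G$ is disjoint from $\varphi(x)=\gamma(x)$. This excludes the identity. It also excludes a reflection: a path in $G$ from $c$ to $\gamma(c)$ would have to visit a cell on the axis or use a domino that the reflection reverses. So $\gamma$ is a half-turn, and it maps all but $O(n+D^2)$ cells of the board into the board.

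The area that a half-turn moves out of $Q$ is a positive continuous function of its center, and is constant when the center is far away. So it is bounded below by a positive constant. Hence $n+D^2=\Omega(n^2)$, which gives $D=\Omega(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cram}]
In the first case the center of $nQ$ is a grid point, at a corner of cells, because $n$ is even. The half-turn then maps every domino to a disjoint one, and is a mirror.

In the second case, Lemma~\ref{lem:redundant} shows that only $O(1)$ dominoes are redundant, since each must contain a corner cell of a tile. Theorem~\ref{thm:main} and Lemma~\ref{lem:far} now give $m^8\log^5n=\Omega(n)$.
\end{proof}

\section{Sums of small games}

We now consider graphs whose components have at most $k$ vertices. Implied constants depend on $k$.

\begin{theorem}\label{thm:sums}
Let $\G$ have $N$ vertices and components of size at most $k$, with $N$ sufficiently large. The player who wins under perfect play has a winning strategy with memory $O(\log N)$. Every legal strategy for the other player requires $\Omega(N)$ bits.
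\end{theorem}

For $O\subseteq V$, write $\nu(O)$ for the nim-value of the subgraph induced on $O$. Put $b=\lceil\log(k+1)\rceil$. The following lemma plays the role of the Oddtown theorem~\cite{Ber}. Its proof is the usual rank argument for restricted intersections~\cite{FW}.

\begin{lemma}\label{lem:odd}
Let $O_1,\dots,O_h\subseteq V$ satisfy $\nu(O_i)=0$ for all $i$, and $\nu(O_i\cap O_j)\ne0$ for all $i\ne j$. Then $h\le(2^kN+1)^b$.
\end{lemma}
\begin{proof}
For $1\le\ell\le b$, let $A_\ell$ be the matrix over $\mathbb F_2$ whose $(i,j)$ entry is the $\ell$th bit of $\nu(O_i\cap O_j)$. It is a sum of one matrix for each component of $\G$, and each summand has at most $2^k$ distinct rows. So $A_\ell$ has rank at most $2^kN$. The identity matrix has entries $\prod_\ell(1+A_\ell(i,j))$, and rank is submultiplicative under entrywise products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
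Pair up isomorphic components, leaving at most one of each type. The unpaired part has bounded size and the same nim-value as $\G$. The winner remembers this part and plays perfectly on it, and mirrors everywhere else.

Now suppose that Alice is the loser and has a legal strategy with memory $m$. If Bob moves first, he moves to a position of value zero. In either case we have a position of value zero with Alice to move. Reserve $2n=\Omega(N)$ isomorphic components of it. The rest of the position also has value zero.

Bob plays as follows. If Alice moves in an untouched reserved component, he makes the corresponding move in another untouched reserved component, and these two components join the rest. If she moves in the rest, he restores its value to zero. The game cannot end while a reserved component is untouched. So for $r=\lfloor n/4\rfloor$ there is a moment when exactly $2r$ have been touched. Stop at the first such moment. The position has value zero, and Alice is to move.

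Bob can arrange that any $r$ prescribed reserved components are among those touched, by choosing them first. The number of possible touched sets is therefore at least
\[
\binom{2n}{r}\Big/\binom{2r}{r}\ge\Bigl(\frac{2n}{4r}\Bigr)^r\ge2^r.
\]
Fix one history for each touched set. Group the histories by their length, Alice's state and Bob's last move. There are at most $N^22^m$ groups, and Alice behaves identically after all histories in a group.

Let $O$ and $O'$ be the sets of legal moves after two different histories in a group. We claim that $\nu(O\cap O')\ne0$. Otherwise let Bob follow a winning second-player strategy on $O\cap O'$. Some reserved component is touched in the second history but not in the first. A move played there in the second history belongs to $O$ and is compatible with all of $O'$. So it remains legal after the first history for as long as play stays in $O\cap O'$. The same holds with the histories exchanged.

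Alice must therefore keep moving after both histories. Since Bob always has a reply in $O\cap O'$, she eventually makes a move that is not legal in the game on $O\cap O'$. This move is illegal after one of the two histories, a contradiction.

Lemma~\ref{lem:odd} now bounds the size of each group. We get $2^r\le N^22^m(2^kN+1)^b$, and so $m=\Omega(N)$.
\end{proof}

In the mirror game, the same argument can be carried out by an opponent with little memory.

\begin{corollary}\label{cor:low}
Let $N$ be even and sufficiently large. Suppose that Alice moves first in the mirror game, using a strategy with memory $m\le N/9$. If Bob can call her strategy as a subroutine, he can force her to repeat a number while using $O((m+\log N)\log N)$ bits of working space.
\end{corollary}
\begin{proof}
See Appendix~\ref{sec:app}.
\end{proof}

\section{Open Problems}

Several questions remain beyond the reach of our arguments.

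\begin{enumerate}
\item \textbf{Odd rectangles.} Does the winner of Cram on a board with two odd sides have a low-space strategy? The half-turn is a mirror once the four dominoes at the center are deleted, so Theorem~\ref{thm:main} gives no obstruction. A lower bound would have to show that Bob can carry this single flaw into a part of the board that Alice has forgotten.

\item \textbf{The right exponent.} Can $m^8$ be replaced by $m$ in Theorem~\ref{thm:main}? Does Cram on a board with no center of symmetry require memory proportional to its area?

\item \textbf{Other games.} What replaces a mirror when many moves are redundant? Is there an analogue for games such as Domineering, in which the players have different moves? Lemma~\ref{lem:free} uses the fact that Bob can play any move available to Alice.

\item \textbf{Randomized strategies.} All our lower bounds concern deterministic strategies. Must a randomized strategy that plays legally to the end with high probability also come from a mirror?
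\end{enumerate}

\appendix
\section{Omitted proofs}\label{sec:app}

\subsection*{Proof of Corollary~\ref{cor:low}}

\begin{proof}
Put $r=m+4\lceil\log N\rceil$, which is at most $N/8$. In space $O(r\log N)$, Bob can enumerate all histories of $2r$ moves, and all pairs of them. If Alice repeats a number in one of these histories, he replays it.

Otherwise, apply the count from the proof of Theorem~\ref{thm:sums} with $k=1$ and $2n=N$. There are at least $2^r>N^22^m(2N+1)$ possible sets of numbers said. By Lemma~\ref{lem:odd}, there are two histories after which Alice behaves identically, whose sets $S\ne S'$ leave an even number of elements outside $S\cup S'$. Bob finds and stores such a pair.

He pairs the elements outside $S\cup S'$ consecutively in increasing order. Given $S$ and $S'$, partners can be computed in space $O(\log N)$. He then simulates Alice against this pairing for up to $N$ rounds. If the first element of $S\cup S'$ that she names lies in $S$, he selects the first history. In all other cases he selects the second.

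In the actual game he replays the selected history and then answers each number with its partner. His moves are legal until Alice either repeats a paired number or names an element of $S\cup S'$, and one of these must happen. In the latter case she also repeats a number, by the choice of history. The game has not ended by then, because $S\setminus S'$ and $S'\setminus S$ are both nonempty.
\end{proof}

\end{document}
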